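\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks

\title{How Many Covariates Is a Conversation Worth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A human evaluator chooses each question in light of earlier answers, while an algorithm reads the same inputs for everyone. How many inputs does the algorithm need to make up for this? We give an answer that uses no prior over the relationship between covariates and outcomes. Suppose covariates are independent fair bits, and the outcome is a sum of arbitrary effects that each involve at most $d$ of them. Then one fixed list of $O_d(h^{d+1}\log h)$ covariates yields an evaluation that is a mean-preserving spread of the evaluation from every conversation of $h$ questions, however many covariates exist. Order $h^d$ covariates can be necessary, and without a bound on interactions $2^h-1$ can be. For smooth, strongly convex payoffs and $n$ covariates, the required number has exact order $h\min\{h,\log(en/h)\}^{d-1}$. For unrestricted outcomes there is a sharp threshold: against an algorithm with $K$ times her capacity, the human can gain appreciably only from interactions among at least $(\frac12-o(1))\log K$ covariates.
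\end{abstract}

\section{Introduction}

\begin{quote}\footnotesize
``The whole trick is to decide what variables to look at and then to know how to add.''
\hfill --- \citet{DC}
\end{quote}

A doctor who hears that a patient is dizzy asks different follow-up questions from one who hears that he has a cough. A diagnostic algorithm has a fixed intake form, but the form can be long. How long must it be before the patient is better served by the algorithm?

\citet{IL} formalize this tradeoff between customization and scale. In their model an agent's type is an unknown function of many binary covariates. They show that under an exchangeable prior over this function, the expected benefit of customization, which they call the \emph{value of context}, vanishes as covariates become numerous. They argue from this that an agent who values accuracy should favor the algorithm.

Their benchmark leaves open the case in which evaluation works. If types are drawn i.i.d.\ across the $2^n$ covariate vectors, then $b$ covariates explain a share of about $2^{b-n}$ of the variance. Both evaluators therefore learn almost nothing. Iakovlev and Liang show by example that context can be valuable once the type function has structure, and they conclude that its value is linked to such structure. But which structure matters, and how much standardized data offsets it?

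This paper answers both questions. We keep their population of agents and drop the prior. The human evaluator asks $h$ questions in sequence, and the black box reads a list of covariates chosen in advance by its designer. What matters is the \emph{order} $d$ of the type function, which is the largest number of covariates that take part in a single interaction. Additive scores have order one. A regression with pairwise interactions, in which any covariate may change the meaning of any other, has order two.

Our first result says that a list of polynomial length beats all conversations at once. For every type function of order $d$ there is a list of $O_d(h^{d+1}\log h)$ covariates whose evaluation dominates that of every $h$-question conversation in the convex order. For a binary outcome this is Blackwell dominance. The comparison is exact, the list does not depend on the agent's payoff, and its length does not depend on the total number of covariates or the sizes of their effects. This holds although a conversation can branch to $2^h-1$ different covariates.

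Our second result finds the exact exchange rate for smooth, strongly convex payoffs such as mean-squared error. Up to constant factors, the black box needs
\[
h\cdot\min\{h,\log(en/h)\}^{d-1}
\]
covariates, for all $n$ and $h$. Suppose, as Iakovlev and Liang do, that the evaluators observe fractions $\alpha_h$ and $\alpha_b$ of the covariates. Then the guarantee requires $\alpha_b$ of order $\alpha_h\log^{d-1}(e/\alpha_h)$. A list that attains this rate can be assembled from records of the human's conversations, without knowing the type function.

We then go beyond the main model in two directions. If the agent may volunteer any $h$ covariates with hindsight, a list of length $b$ can be guaranteed to make this option negligible exactly when $b/h^{d+1}\to\infty$. If the type function is unrestricted, a black box with $K$ times the human's capacity removes nearly all of her advantage from interactions of order below $\frac12\log K$. Just above that order she can explain nearly everything while the black box explains nearly nothing.

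\subsection{Related Literature}

\subsubsection{Customization versus Scale}

The closest paper is \citet{IL}, from which we take the question and the setting. Our proofs do not use their results. \citet{GS} show that highlighting case-specific features, selected after the whole case has been seen, can substantially outperform a fixed set of the same size. That form of selection appears in our Section \ref{sec:volunteer}. Measuring sophistication by the resources needed to offset it goes back to \citet{BK}; see also \citet{AMS}. \citet{ILMTX} prove a result of this kind in the Blackwell order, comparing learners who do and do not know the source of each of many independent signals. Their learners do not choose what to observe.

\subsubsection{Sequential Information Acquisition}

The economic literature on attributes mostly studies additive or Gaussian environments \citep{KOW,LMS,Bardhi}. Interactions, which drive our results, are absent there. Work on adaptivity gaps bounds the ratio of adaptive to non-adaptive value at a common budget, under submodularity or related conditions \citep{AN,GNS,FS}. We instead enlarge the budget until nothing is lost, and interactions make our objective non-submodular. The idea of building a fixed policy from random paths of an adaptive one, used in Lemma \ref{lem:pool}, comes from that literature.

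\subsubsection{Decision Trees and Polynomials}

A conversation is a decision tree. \citet{SS} bound the low-order variance of a tree's output by the largest probability that a variable is queried, and \citet{SSW} give a sharp bound on the sum of its absolute Fourier coefficients at each order. Our Lemma \ref{lem:hyper} is an inequality of this family that tracks joint query probabilities. Its use in Theorem \ref{thm:threshold}(a) resembles the junta argument of \citet{Friedgut}.

The proof of Theorem \ref{thm:main} adapts several known devices. These are generic subspaces \citep{Lovasz}, rank bounds for matrices with large diagonals \citep{Alon}, leave-one-out sampling \citep{Clarkson}, stable lotteries \citep{CJMW}, and sample compression \citep{LW}. We know of no earlier polynomial bound on the length of a dominating list in the presence of interactions.

\section{Model}

\subsection{Setup}

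An agent has a covariate vector $x$, uniformly distributed on $\{-1,1\}^n$, and a type $y=f(x)\in\R$. One may equally take $f(x)=\E[y\mid x]$. Write $\chi_S(x)=\prod_{i\in S}x_i$. The \emph{type function} $f$ has a unique orthogonal expansion
\[
f=\sum_{S\subseteq\{1,\dots,n\}}\hat f(S)\chi_S .
\]
For nonempty $S$, the number $\hat f(S)^2$ is the variance due to the interaction among the covariates in $S$.

\begin{definition}
The type function has \emph{order $d$} if $\hat f(S)=0$ whenever $|S|>d$.
\end{definition}

Equivalently, $f$ is a sum of functions that each depend on at most $d$ covariates. There may be any number of these, of any sizes. Throughout, $d,h\ge1$ and logarithms are natural. The symbols $c_d$ and $C_d$ denote positive constants that depend only on $d$ and may change between statements.

\subsection{Evaluation of the agent}

Both evaluators know $f$ and report a posterior mean. Black Box (it) observes a \emph{list} $B\subseteq\{1,\dots,n\}$, the same for all agents, and reports
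\[
Z_B=\E[f\mid x_B]=\sum_{S\subseteq B}\hat f(S)\chi_S .
\]

Human (she) conducts a \emph{conversation} $\sigma$ of length $h$. She asks for at most $h$ distinct covariates, one at a time, choosing each as a function of the earlier answers. Let $H$ be the random set that she asks for. Given the \emph{transcript} $(H,x_H)$, the other covariates remain uniform, so she reports
\[
Z_\sigma=\sum_{S\subseteq H}\hat f(S)\chi_S .
\]
We write $Z_{B,\sigma}$ for the posterior mean given both $x_B$ and the transcript.\footnote{Randomizing over conversations cannot raise an expected payoff above that of the best deterministic one. If both evaluators also see $s$ ``standard'' covariates, count these as Human's first questions and add them to the list. Theorem \ref{thm:main} then applies with $h+s$ in place of $h$.}

Our evaluators differ from those of \citet{IL} in two ways. First, the list is designed, where theirs is exogenous. This is unavoidable without a prior, since an exogenous list may omit the only covariate that matters. Second, we model the conversation itself, where they bound it by the best set of covariates in hindsight. Section \ref{sec:volunteer} treats their bound.

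\subsection{Payoffs}

The agent's expected payoff from an evaluation $Z$ is $\E[\phi(Z)]$. Convex $\phi$ expresses a preference for accuracy. It arises whenever an action is chosen on the agent's behalf and payoffs are affine in the type. The case $\phi(z)=z^2$ ranks evaluators by mean-squared error.

\begin{definition}
A list $B$ \emph{dominates} a conversation $\sigma$ if $\E[\phi(Z_B)]\ge\E[\phi(Z_\sigma)]$ for every convex $\phi$.
\end{definition}

Under dominance, all agents with convex payoffs weakly prefer Black Box, and all agents with concave payoffs weakly prefer Human. If $y\in\{0,1\}$ and $f(x)=\P(y=1\mid x)$, dominance says that the list is the more informative experiment about $y$ in the sense of \citet{Blackwell}.

\section{Main Results}

Section \ref{sec:example} shows how valuable a conversation can be. Section \ref{sec:dominance} shows that a polynomially long list nevertheless dominates it. Section \ref{sec:rate} finds the exact rate for smooth payoffs.

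\subsection{Example}\label{sec:example}

Suppose that
\[
f=x_1+\frac{1+x_1}{\sqrt2}\,x_2+\frac{1-x_1}{\sqrt2}\,x_3 .
\]
The first answer tells Human which other covariate matters. She learns the type with two questions, while Black Box needs three covariates.

To extend the example, place a covariate $x_v$ at each node $v$ of a binary tree with depths $0,\dots,h-1$. Human starts at the root and follows the answers downward. A node $v$ has depth $t(v)$ and a set $A_v$ of ancestors, and is reached by the answers $\omega_v\in\{-1,1\}^{A_v}$. Define
\begin{equation}\label{eq:tree}
D_t=\sum_{k=0}^{d-1}\binom tk,\qquad
f=\sum_v \frac{x_v}{\sqrt{D_{t(v)}}}\sum_{R\subseteq A_v,\ |R|<d}\chi_R(\omega_v)\chi_R(x).
\end{equation}
This function has order $d$. Its summands have variance one and share no monomials. The summand for $v$ contributes nothing to $Z_B$ unless $v\in B$, so $\Var(Z_B)\le|B|$. Along Human's path, every term in the inner sum equals one. Hence
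\begin{equation}\label{eq:treevalue}
\Var(Z_\sigma)=\sum_{t=0}^{h-1}D_t=\sum_{k=1}^d\binom hk .
\end{equation}

Black Box needs at least this many covariates to match Human's mean-squared error. The number is of order $h^d$ for fixed $d$, and it is $2^h-1$ when $d=h$.

\subsection{A List that Dominates Every Conversation}\label{sec:dominance}

Our main result says that the example is nearly the worst case, even when one list must serve against all conversations and for all convex payoffs.

\begin{theorem}\label{thm:main}
For every $n$, every $h$, and every type function of order $d$, there is a list $B$ with
\[
|B|\le C_d\,h^{d+1}\log(2h)
\]
that dominates every conversation of length $h$.
\end{theorem}

The list may explain only a tiny share of the variance of the type, and Human may learn things that it omits. Two difficulties arise. A convex payoff can put all its weight on a rare group of agents, so a bound on average error is not enough. Also, each covariate added to the list creates new histories after which omitted covariates matter, so it is not clear that the process of enlarging the list stops early.

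The proof, in Appendix \ref{app:main}, has three steps. The first compares the agent with a twin who shares his listed covariates. Human's unlisted information helps only when she treats the twins differently. But she then departs from Black Box's decision for one of them, and this is costly if the list contains enough that she has not seen. We obtain a sufficient condition for dominance that can be checked history by history.

The second step bounds the number of truly exceptional cases. A case consists of a history and some follow-up questions. It is exceptional if its own follow-up questions are much more informative, after its history, than those of the other cases. A random projection shows that a collection with non-overlapping follow-up questions contains only $O_d(h^{d-1})$ exceptional cases, whatever $n$ is.

The third step uses a fixed point to find a lottery over cases such that, once a few covariates are set aside, no case is likely to be exceptional relative to a sample. The list consists of the covariates set aside and those in about $h\log h$ samples.

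\subsection{Human versus Black Box: The Exchange Rate}\label{sec:rate}

Theorem \ref{thm:main} and the example differ by a factor of order $h\log h$. The gap closes under a curvature condition of the kind used by \citet{IL}.

\begin{assumption}\label{as:phi}
The function $\phi$ is twice continuously differentiable, and $c\le\phi''\le\kappa c$ for some $c>0$ and some integer $\kappa\ge1$.
\end{assumption}

Let $b^*(n,h,d)$ be the least $b$ such that, for every type function of order $d$ on $n$ covariates and every conversation $\sigma$ of length $h$, some list with $|B|\le b$ has $\E[\phi(Z_B)]\ge\E[\phi(Z_\sigma)]$.

\begin{theorem}\label{thm:rate}
Suppose Assumption \ref{as:phi} holds and $h\le n$. Let $\ell=\min\{h,\log(en/h)\}$.
\begin{itemize}
\item[(a)] We have $c_d\,h\ell^{d-1}\le b^*(n,h,d)\le C_d\,\kappa\,h\ell^{d-1}$.
\item[(b)] We have $b^*(n,h,d)\le4\kappa\sum_{k=1}^dk\binom hk$. If $n\ge2^h-1$, then $b^*(n,h,d)\ge\sum_{k=1}^d\binom hk$.
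\end{itemize}
\end{theorem}

For example, take pairwise interactions and mean-squared error. A ten-question interview can always be matched with 400 covariates, even if millions are relevant, and it sometimes cannot be matched with 54. When $h=\alpha_hn$ with $\alpha_h$ fixed and $n$ large, part (a) gives the rate $\alpha_h\log^{d-1}(e/\alpha_h)$ stated in the introduction.

The list behind part (b) is simple. Include the questions that Human asks often, and all the questions that she asked a random sample of past agents. The logarithmic bound in part (a) also adds covariates drawn uniformly at random. On average over the sample, this list does as well as Human for every $f$ of order $d$.

The reason is that choosing when to ask a question can inflate the contribution of an interaction only by a limited factor. Pooling transcripts raises the chance of covering a rarely observed interaction by at least that factor. Appendix \ref{app:rate} gives the proof.

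\section{Extension: Volunteered Context}\label{sec:volunteer}

Now let the agent supplement the list with any $h$ covariates, chosen with full knowledge of $f$ and $x$ and taken at face value. With $B$ in the role of the standard covariates, his gain is the value of context as defined by \citet{IL}. For any payoff $u(\hat y,y)$ that is Lipschitz in the evaluation, the gain is at most a constant times $\max_{|T|\le h}|Z_{B\cup T}-Z_B|$.

\begin{proposition}\label{prop:volunteer}
Consider type functions of order $d$ with variance one.
\begin{itemize}
\item[(a)] If $b\ge h^{d+1}$, every such function has a list with $|B|\le b$ and
\[
\E\Big[\max_{|T|\le h}|Z_{B\cup T}-Z_B|\Big]\le C_d\,(h^{d+1}/b)^{1/4}.
\]
\item[(b)] If $b\ge h\ge d$ and $n$ is large enough, there is such a function for which every list with $|B|\le b$ has
\[
\E\Big[\max_{|T|\le h}(Z_{B\cup T}-Z_B)\Big]\ge c_d\,(h^{d+1}/b)^{1/2}.
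\]
\end{itemize}
\end{proposition}

Thus the value of context can vanish without model uncertainty, and in environments where Black Box is informative. For $b\ge h\ge d$, it vanishes uniformly over these type functions if and only if $b/h^{d+1}\to\infty$.

\section{Relaxing the Bound on Interactions}

We finally allow arbitrary type functions. Accuracy is measured by explained variance, and Black Box has $K$ times Human's capacity.

\begin{theorem}\label{thm:threshold}
Fix $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] Let $f$ be any type function, $\sigma$ any conversation of length $h$, and $K\ge1$. Let $B$ be the set of covariates that $\sigma$ asks for with probability greater than $1/K$. Then $|B|\le Kh$, and
\[
\Var(Z_{B,\sigma})-\Var(Z_B)\le\sum_{|S|>\frac{1-\varepsilon}{2}\log K}\hat f(S)^2+3K^{-\varepsilon^2/8}\Var(f).
\]
In particular, the same bound holds for $\Var(Z_\sigma)-\Var(Z_B)$.
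\item[(b)] For all $K\ge K_0(\varepsilon)$ and $h\ge h_0(K,\varepsilon)$, there are a number $n$, a nonconstant type function of order at most $\frac{1+\varepsilon}{2}\log K$, and a conversation $\sigma$ of length $h$ such that
\[
\Var(Z_\sigma)\ge(1-\varepsilon)\Var(f),\qquad
\max_{|B|\le Kh}\Var(Z_B)\le\varepsilon\Var(f).
\]
\end{itemize}
\end{theorem}

Suppose that Black Box need only come within a fixed share of the total variance. Then, in the worst case, one question is worth $e^{(2+o(1))d}$ standardized covariates as $d$ grows.

Part (a) can also be read as a diagnostic. If an expert substantially outperforms a much longer checklist of her own frequent questions, then high-order interactions must account for a substantial share of the variance.

\section{Conclusion}

The appeal of human evaluation is that a conversation can go in more directions than any form could cover. When interactions are of low order, the form does not need to cover them. A polynomially longer list is at least as good for every agent with a convex payoff. Human keeps an exponential advantage only when many covariates matter jointly.

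Some restriction on the distribution of covariates is needed. Suppose that $h-1$ fair bits point to one of $2^{h-1}$ other covariates, which is a fair bit, while the rest equal $-1$. The sum of these other covariates is additive, and Human learns it in $h$ questions. Black Box needs all of them to do so. It would be useful to know how much dependence the results tolerate.

Two questions about Theorem \ref{thm:main} also remain. We have not determined the best exponent, which lies between $d$ and $d+1$. And our proof has large constants and does not give an efficient way to find the list.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use the following standard forms of hypercontractivity \citep[Chapter 9]{OD}. If $g$ has order $r$, $q\ge2$, and $\zeta$ is a fair sign, then
\begin{equation}\label{eq:hc}
\|g\|_q\le(q-1)^{r/2}\|g\|_2,\qquad
\|g\|_2\le e^r\|g\|_1,\qquad
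\|a+b\zeta\|_q^2\le a^2+(q-1)b^2 .
\end{equation}
The first inequality also holds for multilinear polynomials of degree at most $r$ in independent centered Gaussians.

A \emph{history} $\tau$ assigns values to a set $\dom\tau$ of at most $2h$ covariates. Let $f_\tau$ be $f$ with these values substituted, so that $\hat f_\tau(U)=0$ if $U$ meets $\dom\tau$. Put $w_\tau(U)=\hat f_\tau(U)^2$ for $U\ne\varnothing$, and $w_\tau(\varnothing)=0$.

A \emph{case} is a pair $(\tau,T)$, where $T$ is a possibly empty set of at most $h$ covariates outside $\dom\tau$. Define
\[
V_\tau(B)=\sum_{U\subseteq B}w_\tau(U),\qquad
m(\tau,T)=\sum_{U\subseteq T}h^{|U|-1}w_\tau(U).
\]
Since $\sum_{u\ge1}\binom hu h^{1-u}\le2h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{\varnothing\ne U\subseteq T}|\hat f_\tau(U)|\le\sqrt{2h\,m(\tau,T)} .
\end{equation}
Call a list $B$ \emph{comprehensive} if
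\begin{equation}\label{eq:comp}
V_\tau(B)\ge8e^{2d}h\,m(\tau,T)
\quad\text{for every case with }\dom\tau\subseteq B\text{ and }T\cap B=\varnothing .
\end{equation}
We show that comprehensive lists dominate, and then construct a short one.

\subsection{Comprehensive lists dominate}

\begin{lemma}\label{lem:twin}
A comprehensive list dominates every conversation of length $h$.
\end{lemma}

\begin{proof}
The variables $Z_B$ and $Z_\sigma$ have finite support and the same mean. It therefore suffices to consider $\phi(z)=(z-\theta)_+$. Let $a=\one\{Z_\sigma>\theta\}$ and $a^*=\one\{Z_B>\theta\}$. Since $\E[\phi(Z_\sigma)]=\E[a(f-\theta)]$,
\begin{equation}\label{eq:gainloss}
\E[\phi(Z_B)]-\E[\phi(Z_\sigma)]
=\E\big[|a-a^*|\,|Z_B-\theta|\big]-\E[a(f-Z_B)] .
\end{equation}

Let $x'$ agree with $x$ on $B$ and be drawn independently elsewhere, and put $a'=a(x')$. Because $\E[f(x)\mid x']=Z_B$, we have $\E[a'(f(x)-Z_B)]=0$.

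Let $\mathcal G$ be generated by the transcripts at $x$ and $x'$. Let $\tau$ collect the answers in either transcript that concern covariates in $B$, and let $T=H(x)\setminus B$. Then $(\tau,T)$ is a case to which \eqref{eq:comp} applies. Given $\mathcal G$, the covariates of $x$ outside $\dom\tau\cup T$ are uniform. Hence
\[
\E[f(x)-Z_B\mid\mathcal G]=\sum_{\varnothing\ne U\subseteq T}\hat f_\tau(U)\chi_U(x),
\qquad \Var(Z_B\mid\mathcal G)=V_\tau(B).
\]
Apply \eqref{eq:cs}, then \eqref{eq:comp}, and then the second inequality of \eqref{eq:hc} to the restriction of $Z_B-\theta$. This gives
\[
\big|\E[f(x)-Z_B\mid\mathcal G]\big|
\le\tfrac12e^{-d}\sqrt{V_\tau(B)}
\le\tfrac12\E\big[|Z_B-\theta|\mid\mathcal G\big].
\]
Both $a$ and $a'$ are $\mathcal G$-measurable, so
\[
\E[a(f-Z_B)]=\E[(a-a')(f(x)-Z_B)]
\le\tfrac12\E\big[|a-a'|\,|Z_B-\theta|\big].
\]
Finally, $|a-a'|\le|a-a^*|+|a'-a^*|$, and $(a,x_B)$ and $(a',x_B)$ have the same law. The last expression is thus at most $\E[|a-a^*|\,|Z_B-\theta|]$, and \eqref{eq:gainloss} is nonnegative.
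\end{proof}

\subsection{Few cases are exceptional}

\begin{lemma}\label{lem:rank}
Let $g_1,\dots,g_N$ have order $r\ge0$, let $\tau_1,\dots,\tau_N$ be histories, and let $K\ge1$. Suppose that for every $i$,
\[
\mu_i:=\E[g_i\mid\tau_i]\ne0
\qquad\text{and}\qquad
\sum_{j\ne i}\E[g_j^2\mid\tau_i]\le K\mu_i^2 .
\]
Then $N\le136\cdot81^rK\binom{4h+3r}{r}$.
\end{lemma}

\begin{proof}
Regard each $g_j$ as a multilinear polynomial on $\R^n$. Put $s=4h+2r$, and let $\Gamma$ be an $n\times s$ matrix of independent standard Gaussians. Let $\Gamma_i$ consist of the $k_i\le2h$ rows indexed by $\dom\tau_i$. Viewing $\tau_i$ as a vector of signs, define
\[
z_i=\Gamma_i^\top(\Gamma_i\Gamma_i^\top)^{-1}\tau_i,\qquad a_{ij}=g_j(\Gamma z_i),
\]
with $z_i=0$ if $k_i=0$. The maps $z\mapsto g_j(\Gamma z)$ are polynomials of degree at most $r$ in $s$ variables. So the matrix $(a_{ij})$ has rank at most $\binom{s+r}{r}$.

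Given $\Gamma_i$, the vector $\Gamma z_i$ agrees with $\tau_i$ on $\dom\tau_i$, and its other coordinates are independent $\mathcal N(0,|z_i|^2)$. For $k_i\ge1$, the variable $k_i/|z_i|^2$ is chi-squared with $s-k_i+1$ degrees of freedom. To see this, rotate $\tau_i$ to a coordinate axis, and recall that a diagonal entry of an inverse Gram matrix is the inverse squared distance from one row to the span of the others. Therefore, for $0\le t\le r$,
\[
\E|z_i|^{2t}=\prod_{l=1}^t\frac{k_i}{s-k_i+1-2l}\le1 .
\]
Orthogonality of monomials now gives $\E[a_{ij}^2]\le\E[g_j^2\mid\tau_i]$. By Markov's inequality,
\[
\P\Big(\sum_{j\ne i}a_{ij}^2>8\cdot9^rK\mu_i^2\Big)\le9^{-r}/8 .
\]

Given $\Gamma_i$, the variable $a_{ii}$ has mean $\mu_i$, and its fourth moment is at most $9^r$ times its squared second moment. The Paley--Zygmund inequality yields $\P(a_{ii}^2\ge\mu_i^2/2)\ge9^{-r}/4$. So with probability at least $9^{-r}/8$,
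\[
\frac{a_{ii}^2}{\sum_ja_{ij}^2}\ge\frac1{17\cdot9^rK}.
\]
Let $P$ be the orthogonal projection onto the row space of $(a_{ij})$. This space contains row $i$, so $P_{ii}$ is at least the ratio on the left. Thus $\E[P_{ii}]\ge1/(136\cdot81^rK)$. Sum over $i$, and use that the trace of $P$ is the rank.
\end{proof}

A \emph{panel} $\mathcal P$ is a finite sequence of cases $(\tau_j,T_j)$. Its covariates are the elements of $\bigcup_j(\dom\tau_j\cup T_j)$. Let $\mathcal U(\mathcal P)$ be the family of sets of its covariates that meet $\bigcup_jT_j$. A case $(\tau,T)$ is \emph{exceptional for} $\mathcal P$ if
\[
m(\tau,T)>\sum_{U\in\mathcal U(\mathcal P)}w_\tau(U).
\]
It remains exceptional when cases are removed from $\mathcal P$.

\begin{lemma}\label{lem:few}
Let $(\tau_i,T_i)$, $i=1,\dots,N$, be cases such that $T_i$ is disjoint from $\dom\tau_j\cup T_j$ whenever $i\ne j$. If each is exceptional for the panel formed by the others, then $N\le C_dh^{d-1}$.
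\end{lemma}

\begin{proof}
Write $m_i=m(\tau_i,T_i)>0$. By the pigeonhole principle there are $u\in\{1,\dots,d\}$ and a set $I$ of at least $N/d$ indices such that
\[
\mu_i^2:=\sum_{U\subseteq T_i,\ |U|=u}w_{\tau_i}(U)\ge\frac{m_i}{dh^{u-1}}\qquad(i\in I).
\]
Take $\mu_i>0$. The set $A=\bigcup_i\dom\tau_i$ is disjoint from every $T_j$. For $j\in I$, with $U$ ranging over the $u$-element subsets of $T_j$, define
\[
G_U=\sum_{R\subseteq A}\hat f(U\cup R)\chi_R,\qquad
g_j=\mu_j^{-1}\sum_U\hat f_{\tau_j}(U)\,G_U .
\]
These functions have order $d-u$. Substituting $\tau_i$ into $G_U$ gives $\sum_{R\subseteq A\setminus\dom\tau_i}\hat f_{\tau_i}(U\cup R)\chi_R$. In particular, $\E[g_i\mid\tau_i]=\mu_i$.

By Cauchy--Schwarz, $g_j^2\le\sum_UG_U^2$. Hence, for $i\in I$,
\[
\sum_{j\in I\setminus\{i\}}\E[g_j^2\mid\tau_i]
\le\sum_{j\in I\setminus\{i\}}\ \sum_{U\subseteq T_j,\ |U|=u}\ \sum_{R\subseteq A\setminus\dom\tau_i}w_{\tau_i}(U\cup R).
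\]
The sets $U\cup R$ on the right are distinct, and they belong to the family $\mathcal U$ of the panel that omits case $i$. The sum is therefore less than $m_i\le dh^{u-1}\mu_i^2$. Lemma \ref{lem:rank}, with $r=d-u$ and $K=dh^{u-1}$, gives $|I|\le C_dh^{u-1}h^{d-u}$.
\end{proof}

\subsection{A lottery over cases}

With $C_d$ from Lemma \ref{lem:few}, set
\[
M=4\lceil C_dh^{d-1}\rceil,\qquad Q=\lceil\gamma h\log(2h)\rceil,\qquad\delta=\frac1{dMQ}.
\]
The constant $\gamma$ depends only on $d$ and is fixed below. We take it large enough that $Q\ge256e^{2d}h$.

\begin{lemma}\label{lem:lottery}
There are a distribution $\nu$ over cases and a set $B_0$ with $|B_0|\le h/\delta$ such that:
\begin{itemize}
\item[(i)] $\nu(j\in T)\le\delta$ for every covariate $j$;
\item[(ii)] every case with $T\cap B_0=\varnothing$ is exceptional for a panel of $M$ independent draws from $\nu$ with probability at most $1/2$.
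\end{itemize}
\end{lemma}

\begin{proof}
The set $\mathcal D$ of distributions satisfying (i) is compact and convex. It is nonempty because $T$ may be empty. Let $F_\nu(\xi)$ be the probability that the case $\xi$ is exceptional for $M$ draws from $\nu$. This is continuous in $\nu$. By Kakutani's theorem, there is $\nu\in\mathcal D$ such that $\nu'=\nu$ maximizes $\sum_\xi\nu'(\xi)F_\nu(\xi)$ over $\nu'\in\mathcal D$.

Draw $M+1$ cases from $\nu$. By symmetry, $\sum_\xi\nu(\xi)F_\nu(\xi)$ is the expected fraction of them that are exceptional for the others. The set $T_i$ meets the at most $3hM$ covariates of the other cases with probability at most $3hM\delta\le1/4$. Among the cases for which this does not happen, at most $M/4$ are exceptional, by Lemma \ref{lem:few}. So the expected fraction is at most $1/2$, and some $\xi'$ in the support of $\nu$ has $F_\nu(\xi')\le1/2$.

Let $B_0=\{j:\nu(j\in T)=\delta\}$. Since $\sum_j\nu(j\in T)\le h$, we have $|B_0|\le h/\delta$. If $\xi=(\tau,T)$ has $T\cap B_0=\varnothing$, then moving a small mass from $\xi'$ to $\xi$ keeps the distribution in $\mathcal D$. Optimality implies $F_\nu(\xi)\le F_\nu(\xi')\le1/2$.
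\end{proof}

From now on, panels consist of $M$ independent draws from $\nu$. For a history $\tau$, let $m_\tau$ be the maximum of $m(\tau,T)$ over cases with $T\cap B_0=\varnothing$.

\begin{lemma}\label{lem:growth}
Fix a history $\tau$. Let $B'$ consist of the covariates of $Q'$ independent panels, where $Q'\ge Q/2$. Then
\[
\P\big(V_\tau(B')<Qm_\tau/32\big)\le e^{-Q/64}.
\]
\end{lemma}

\begin{proof}
We may assume $m_\tau>0$. Let $W_t$ be the total $w_\tau$-weight of $\mathcal U_t=\bigcup_{l\le t}\mathcal U(\mathcal P_l)$. Then $V_\tau(B')\ge W_{Q'}$.

Condition on the first $t$ panels, and suppose $W_t<Qm_\tau/8$. Sets of positive weight have at most $d$ elements. By (i), each lies in $\mathcal U(\mathcal P_{t+1})$ with probability at most $dM\delta=1/Q$. So the weight of $\mathcal U_t\cap\mathcal U(\mathcal P_{t+1})$ has expectation below $m_\tau/8$, and exceeds $m_\tau/2$ with probability at most $1/4$. By (ii), the weight of $\mathcal U(\mathcal P_{t+1})$ is at least $m_\tau$ with probability at least $1/2$. Hence $W_{t+1}\ge W_t+m_\tau/2$ with probability at least $1/4$.

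Call a step a success if this increase occurs or if already $W_t\ge Qm_\tau/8$. The number of successes stochastically dominates a binomial variable with parameters $Q'$ and $1/4$. By the Chernoff bound, it is below $Q/16$ with probability at most $e^{-Q/64}$. With at least $Q/16$ successes, $W_{Q'}\ge Qm_\tau/32$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

Let $B$ consist of $B_0$ and the covariates of $Q$ independent panels. Write $B_0$ in $dhMQ$ numbered slots, and the covariates of each panel in $3hM$ further slots, leaving unused slots empty. There are $b=(d+3)hMQ$ slots in all.

Every history with $\dom\tau\subseteq B$ is described by at most $2h$ pairs of a slot and a sign. There are at most $(2b+1)^{2h}$ such descriptions. Fix one, and condition on the at most $2h$ panels that it refers to. This determines the history $\tau$ that it describes, if any. At least $Q-2h\ge Q/2$ independent panels remain, so Lemma \ref{lem:growth} applies to them.

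By a union bound, with probability at least $1-(2b+1)^{2h}e^{-Q/64}$, every history with $\dom\tau\subseteq B$ satisfies
\[
V_\tau(B)\ge Qm_\tau/32\ge8e^{2d}h\,m_\tau .
\]
Since $\log(2b+1)\le C_d\log(2h)+\log\gamma$, this probability is positive for all $h$ once $\gamma$ is large enough in terms of $d$. Any set $T$ disjoint from $B$ is disjoint from $B_0$, so such a realization of $B$ is comprehensive. Its size is at most $b\le C_dh^{d+1}\log(2h)$. Lemma \ref{lem:twin} completes the proof. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

\subsection{Two bounds on what a conversation adds}

Fix a conversation $\sigma$ and a list $A$, and write $p_S=\P(S\subseteq A\cup H)$.

\begin{lemma}\label{lem:count}
If $f$ has order $d$ and $\sigma$ has length $h$, then
\[
\|Z_{A,\sigma}-Z_A\|_2^2\le D_{h-1}\sum_{S\not\subseteq A}p_S\hat f(S)^2 .
\]
\end{lemma}

\begin{proof}
Let $H_t$ contain the first $t$ questions, with $H_t=H$ after the conversation ends. The posterior means given $x_A$ and the first $t$ answers form a martingale. Its $t$-th increment is the sum of $\hat f(S)\chi_S$ over the family $\mathcal S_t$ of sets with $|S|\le d$ that are contained in $A\cup H_t$ but not in $A\cup H_{t-1}$.

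Condition only on the first $t-1$ answers. These determine $\mathcal S_t$. Group its members according to $S\setminus H_{t-1}$. Different groups are conditionally orthogonal. Each group has at most $D_{t-1}\le D_{h-1}$ members, because every member contains the $t$-th question and so has $|S\cap H_{t-1}|<d$.

By Cauchy--Schwarz, the conditional second moment of the increment is at most $D_{h-1}\sum_{S\in\mathcal S_t}\hat f(S)^2$. Take expectations and sum over $t$.
\end{proof}

\begin{lemma}\label{lem:hyper}
For every $f$, every conversation, and every $q>2$,
\[
\|Z_{A,\sigma}-Z_A\|_2^2\le\sum_{S\not\subseteq A}(q-1)^{|S|-1}p_S^{\,1-2/q}\hat f(S)^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat $A=\varnothing$. The general case follows by considering $f-Z_A$ and the conversation that first asks for $A$ and then follows $\sigma$, skipping questions already answered.

Put $\theta=1-2/q$. We prove by induction on the length that
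\[
\E[Z_\sigma^2]\le\hat f(\varnothing)^2+\sum_{S\ne\varnothing}(q-1)^{|S|-1}p_S^\theta\hat f(S)^2 .
\]
This is clear if no question is asked. Otherwise let $i$ be the first question and $\zeta$ its answer. For $S\not\ni i$, let $p_S(\zeta)=\P(S\subseteq H\mid\zeta)$. The restricted type function has coefficients $\hat f(S)+\zeta\hat f(S\cup\{i\})$. The induction hypothesis bounds $\E[Z_\sigma^2]$ by
\[
\hat f(\varnothing)^2+\hat f(\{i\})^2+
\sum_{\varnothing\ne S\not\ni i}(q-1)^{|S|-1}\,
\E\Big[p_S(\zeta)^\theta\big(\hat f(S)+\zeta\hat f(S\cup\{i\})\big)^2\Big].
\]
By H\"older's inequality with exponents $1/\theta$ and $q/2$, and the last inequality of \eqref{eq:hc}, the expectation is at most
\[
p_S^\theta\big(\hat f(S)^2+(q-1)\hat f(S\cup\{i\})^2\big).
\]
Since $p_{\{i\}}=1$ and $p_{S\cup\{i\}}=p_S$, this completes the induction.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:pool}
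Suppose Assumption \ref{as:phi} holds. Let $G$ be a random set of at most $k$ covariates, and let $D\ge1$ be an integer. Suppose that for every list $A$,
\[
\|Z_{A,\sigma}-Z_A\|_2^2\le D\sum_{S\not\subseteq A}\pi_S\hat f(S)^2,
\qquad\text{where }\pi_S=\P(S\subseteq A\cup G).
\]
Then some list with $|B|\le4\kappa Dk$ has $\E[\phi(Z_B)]\ge\E[\phi(Z_\sigma)]$.
\end{lemma}

\begin{proof}
Put $K=\kappa D$ and $A=\{i:\P(i\in G)>1/(2K)\}$, so that $|A|\le2Kk$. Let $B$ be the union of $A$ and $2K$ independent copies of $G$, drawn independently of the agent. Then $|B|\le4Kk$.

For $S\not\subseteq A$ we have $2K\pi_S\le1$, and hence $\P(S\subseteq B)\ge1-e^{-2K\pi_S}\ge K\pi_S$. On average over $B$, and therefore for some realization,
\[
\|Z_B-Z_A\|_2^2\ge K\sum_{S\not\subseteq A}\pi_S\hat f(S)^2\ge\kappa\|Z_{A,\sigma}-Z_A\|_2^2 .
\]
Expand $\phi$ around $Z_A$. The first-order terms have mean zero, so
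\begin{align*}
\E[\phi(Z_B)]&\ge\E[\phi(Z_A)]+\tfrac c2\|Z_B-Z_A\|_2^2\\
&\ge\E[\phi(Z_A)]+\tfrac{\kappa c}2\|Z_{A,\sigma}-Z_A\|_2^2
\ \ge\ \E[\phi(Z_{A,\sigma})].
\end{align*}
By Jensen's inequality, the last term is at least $\E[\phi(Z_\sigma)]$.
\end{proof}

Take $G=H$ and $D=D_{h-1}$, as Lemma \ref{lem:count} permits. This gives
\[
b^*\le4\kappa hD_{h-1}=4\kappa\sum_{k=1}^dk\binom hk\le4\kappa d\,h^d .
\]

For the logarithmic bound we may assume $h<n$, since $b^*\le n$. Put $L=\log(en/h)>1$. Let $G$ be the union of $H$ and an independent, uniformly drawn set of $h$ covariates. The latter contains any given set of $j\le h$ covariates with probability $\binom hj/\binom nj\ge e^{-jL}$.

If $|S|\le d$ and $p_S>0$, then $|S\setminus A|\le\min\{h,d\}$, and so $\pi_S\ge\max\{p_S,e^{-dL}\}$. It follows that $p_S^{1-1/L}\le\pi_S^{1-1/L}\le e^d\pi_S$. By Lemma \ref{lem:hyper} with $q=2L$, we may apply Lemma \ref{lem:pool} with $k=2h$ and $D=\lceil e^d(2L)^{d-1}\rceil$. Thus $b^*\le C_d\kappa hL^{d-1}$.

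\subsection{Lower bounds}

If $\E[Z]=0$ and $Z$ has finite support, then
\[
\E[\phi(\eta Z)]=\phi(0)+\tfrac12\phi''(0)\eta^2\Var(Z)+o(\eta^2)\qquad(\eta\to0).
\]
There are finitely many lists. So, after scaling a mean-zero $f$ by a small constant, a strict advantage for Human in variance becomes a strict advantage in payoff. The lower bound in (b) now follows from \eqref{eq:treevalue}.

For (a), let $s=\min\{\lfloor h/2\rfloor,\lfloor\log_2(n/h)\rfloor\}$, so that $s+1\ge\ell/2$. Use $s$ covariates $z$ and, for each $\omega\in\{-1,1\}^s$, a block of $h-s$ covariates $x_{\omega,j}$. This takes at most $2^sh\le n$ covariates. Define
\[
f=D_s^{-1/2}\sum_\omega\sum_{j=1}^{h-s}x_{\omega,j}\sum_{R\subseteq\{1,\dots,s\},\ |R|<d}\chi_R(\omega)\chi_R(z).
\]
As for \eqref{eq:tree}, $\Var(Z_B)\le|B|$. Human asks for $z$ and then for the block $\omega=z$. Her evaluation has variance $(h-s)D_s\ge c_dh(s+1)^{d-1}$, which proves the bound. \qed

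\section{Proofs of the Remaining Results}

\subsection{Proof of Proposition \ref{prop:volunteer}}

\emph{(a)} Start from the empty list. As long as adding some set of at most $h$ covariates raises $\Var(Z_B)$ by more than $h/b$, add it. This happens fewer than $b/h$ times, so the final list has $|B|\le b$.

For nonempty $U$ disjoint from $B$, put $G_U=\sum_{R\subseteq B}\hat f(U\cup R)\chi_R$ and $v_U=\E[G_U^2]$. All sums below are over such $U$. We have $\sum_Uv_U\le1$, and $\sum_{U\subseteq T}v_U\le h/b$ whenever $|T|\le h$. As in \eqref{eq:cs},
\[
(Z_{B\cup T}-Z_B)^2\le2\sum_{U\subseteq T}h^{|U|}G_U^2 .
\]

Let $\eta=h^{d+1}/b\le1$ and $\Lambda=h\eta^{-1/2}$. If $|U|=d$, then $G_U$ is constant, so these terms contribute at most $2\eta$. If $|U|<d$, use
\[
G_U^2\le\Lambda v_U+G_U^2\one\{G_U^2>\Lambda v_U\}.
\]
By \eqref{eq:hc} with $q=2d+2$, the last term has expectation at most $C_d\Lambda^{-d}v_U$. Summing it over all $U$ gives
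\[
\E\Big[\max_{|T|\le h}(Z_{B\cup T}-Z_B)^2\Big]
\le2\eta+2h^{d-1}\big(\Lambda h/b+C_d\Lambda^{-d}\big).
\]
The right side is $O_d(\sqrt\eta)$. Take square roots.

\medskip\noindent
\emph{(b)} Form $J=\lceil b/h\rceil\le2b/h$ disjoint groups of $4h$ covariates. Let $f$ be the sum of all $\chi_S$ with $|S|=d$ and $S$ inside one group, divided by $(J\binom{4h}d)^{1/2}$.

For any list with $|B|\le b$, some group has at least $3h$ unlisted covariates. With probability at least $1/2$, at least $h$ of these equal $1$. In that event let $T$ be the first $h$ that do, and otherwise let $T=\varnothing$. This choice depends only on unlisted covariates, so monomials that involve a listed covariate contribute zero in expectation. Therefore
\[
\E[Z_{B\cup T}-Z_B]\ge\frac12\binom hd\Big(J\binom{4h}d\Big)^{-1/2}\ge c_d(h^{d+1}/b)^{1/2}.
\]
This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:threshold}}

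\emph{(a)} The query probabilities sum to at most $h$, so $|B|\le Kh$. The map $\Pi:f\mapsto Z_{B,\sigma}-Z_B$ is an orthogonal projection, and $\|\Pi f\|_2^2=\Var(Z_{B,\sigma})-\Var(Z_B)$. Write $f=f_1+f_2$, where $f_1$ contains the terms with $|S|\le\frac{1-\varepsilon}2\log K$.

Apply Lemma \ref{lem:hyper} to $f_1$, with $A=B$ and $q=2+\varepsilon$. For $S\not\subseteq B$ we have $p_S\le1/K$. Also $1-2/q\ge\varepsilon/2-\varepsilon^2/4$. So every relevant term has
\[
(q-1)^{|S|-1}p_S^{1-2/q}\le K^{\varepsilon(1-\varepsilon)/2}K^{-\varepsilon/2+\varepsilon^2/4}=K^{-\varepsilon^2/4}.
\]
Thus $\|\Pi f\|_2\le K^{-\varepsilon^2/8}\Var(f)^{1/2}+\|f_2\|_2$. Square this and use $\|f_2\|_2^2\le\Var(f)$.

\medskip\noindent
\emph{(b)} Put
\[
J=\lceil2K/\varepsilon\rceil,\qquad
\lambda=\tfrac12\sqrt{(2+\varepsilon)\log K},\qquad
r=\big\lfloor\tfrac{1+\varepsilon}2\log K\big\rfloor-1 .
\]
Let $\xi_1,\dots,\xi_J$ be independent standard Gaussians, and let $\psi(z)=e^{\lambda z-\lambda^2}$. In the orthonormal Hermite basis, the squared coefficients of $\psi$ are the Poisson probabilities $e^{-\lambda^2}\lambda^{2k}/k!$. Let $g$ be the truncation of $\psi$ at degree $r$. By Chebyshev's inequality, $\E[(g(\xi_1)-\psi(\xi_1))^2]\to0$ as $K\to\infty$.

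Under the probability measure with density $\psi(\xi_1)^2$, the variable $\xi_1$ is $\mathcal N(2\lambda,1)$ and the others are unchanged. So $\xi_1$ exceeds $\sqrt{(2+\varepsilon/2)\log K}$ with probability tending to one. Some other $\xi_j$ exceeds this level with probability at most $JK^{-1-\varepsilon/4}\to0$. Hence, for all large $K$,
\begin{equation}\label{eq:winner}
\E\Big[g(\xi_1)^2\one\big\{\xi_1>\max_{j>1}\xi_j\big\}\Big]>(1-\varepsilon)\E[g(\xi_1)^2].
\end{equation}

Fix such a $K$. Now replace each $\xi_j$ by $s^{-1/2}$ times the sum of its own group of $s$ covariates. By the central limit theorem and uniform boundedness of each moment, \eqref{eq:winner} still holds for some large $s$. Write $v=\E[g(\xi_1)^2]$, which is positive.

For $h\ge2Js$, put $t=h-Js\ge h/2$, take $Jt$ further covariates, and define
\[
f=\sum_{j=1}^Jg(\xi_j)\sum_{l=1}^tx_{j,l}.
\]
This function has order $r+1$ and variance $Jtv$. A list with $|B|\le Kh$ explains at most $Khv\le\varepsilon Jtv$.

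Human asks for the $Js$ covariates that determine the $\xi_j$. She picks an index $j^*$ with the largest $\xi_j$, and asks for $x_{j^*,1},\dots,x_{j^*,t}$. By symmetry and \eqref{eq:winner}, her evaluation has variance $t\,\E[g(\xi_{j^*})^2]\ge(1-\varepsilon)Jtv$. \qed

\begin{thebibliography}{99}\small

\bibitem[Akbarpour et al.(2020)]{AMS}
Akbarpour, M., S. Malladi, and A. Saberi (2020). Just a few seeds more: Value of network information for diffusion. Working paper.

\bibitem[Alon(2009)]{Alon}
Alon, N. (2009). Perturbed identity matrices have high rank: Proof and applications. \emph{Combinatorics, Probability and Computing} 18.

\bibitem[Asadpour and Nazerzadeh(2016)]{AN}
Asadpour, A. and H. Nazerzadeh (2016). Maximizing stochastic monotone submodular functions. \emph{Management Science} 62.

\bibitem[Bardhi(2024)]{Bardhi}
Bardhi, A. (2024). Attributes: Selective learning and influence. \emph{Econometrica} 92.

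\bibitem[Blackwell(1953)]{Blackwell}
Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24.

\bibitem[Bulow and Klemperer(1996)]{BK}
Bulow, J. and P. Klemperer (1996). Auctions versus negotiations. \emph{American Economic Review} 86.

\bibitem[Cheng et al.(2020)]{CJMW}
Cheng, Y., Z. Jiang, K. Munagala, and K. Wang (2020). Group fairness in committee selection. \emph{ACM Transactions on Economics and Computation} 8.

\bibitem[Clarkson(1995)]{Clarkson}
Clarkson, K. (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM} 42.

\bibitem[Dawes and Corrigan(1974)]{DC}
Dawes, R. and B. Corrigan (1974). Linear models in decision making. \emph{Psychological Bulletin} 81.

\bibitem[Friedgut(1998)]{Friedgut}
Friedgut, E. (1998). Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18.

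\bibitem[Fujii and Sakaue(2019)]{FS}
Fujii, K. and S. Sakaue (2019). Beyond adaptive submodularity: Approximation guarantees of greedy policy with adaptive submodularity ratio. arXiv:1904.10748.

\bibitem[Guo and Spiess(2026)]{GS}
Guo, Y. and J. Spiess (2026). Algorithmic feature highlighting for human--AI decision-making. arXiv:2604.22236.

\bibitem[Gupta et al.(2017)]{GNS}
Gupta, A., V. Nagarajan, and S. Singla (2017). Adaptivity gaps for stochastic probing: Submodular and XOS functions. \emph{Proceedings of SODA}.

\bibitem[Iakovlev and Liang(2024)]{IL}
Iakovlev, A. and A. Liang (2024). The value of context: Human versus black box evaluators. arXiv:2402.11157.

\bibitem[Immorlica et al.(2026)]{ILMTX}
Immorlica, N., B. Lucier, Y. Mukhin, C. Thomas, and R. Xu (2026). Learning from a mixture of information sources. arXiv:2609.33214.

\bibitem[Klabjan et al.(2014)]{KOW}
Klabjan, D., W. Olszewski, and A. Wolinsky (2014). Attributes. \emph{Games and Economic Behavior} 88.

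\bibitem[Liang et al.(2022)]{LMS}
Liang, A., X. Mu, and V. Syrgkanis (2022). Dynamically aggregating diverse information. \emph{Econometrica} 90.

\bibitem[Littlestone and Warmuth(1986)]{LW}
Littlestone, N. and M. Warmuth (1986). Relating data compression and learnability. Manuscript.

\bibitem[Lov\'asz(1977)]{Lovasz}
Lov\'asz, L. (1977). Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}. Academic Press.

\bibitem[O'Donnell(2014)]{OD}
O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem[Schramm and Steif(2010)]{SS}
Schramm, O. and J. Steif (2010). Quantitative noise sensitivity and exceptional times for percolation. \emph{Annals of Mathematics} 171.

\bibitem[Sherstov et al.(2021)]{SSW}
Sherstov, A., A. Storozhenko, and P. Wu (2021). An optimal separation of randomized and quantum query complexity. \emph{Proceedings of STOC}. arXiv:2008.10223.

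\end{thebibliography}

\end{document}
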